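\documentclass[11pt]{amsart}

\usepackage[textheight=574pt, textwidth=445pt, centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\Khr}{\mathit{Khr}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof that Khovanov homology detects the trefoils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baldwin and Sivek's theorem that Khovanov homology detects the trefoils. As in their work, the task is to show that the instanton knot homology of a fibered knot is nonzero in the next-to-top Alexander grading. We do this by comparing Floer's exact triangles for two bundles over one closed $3$-manifold, using the action of first homology. The argument needs no contact geometry, no naturality theorem for sutured instanton homology, and no Heegaard Floer homology.
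\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Khovanov homology $\Kh(K)$ of a knot $K\subset S^3$ is a categorification of its Jones polynomial \cite{khovanov}. Kronheimer and Mrowka used instanton Floer homology to show that this group recognizes the unknot \cite{km-khovanov}. Baldwin and Sivek \cite{bs-trefoil} then combined instanton Floer homology with contact geometry to prove the following.

\begin{theorem}
\label{thm:kh}
The trefoils are the only knots $K\subset S^3$ with $\Kh(K)\cong\Z^4\oplus\Z/2\Z$.
\end{theorem}

Both trefoils do have this Khovanov homology, in different bigradings \cite{khovanov}, so the bigraded group determines each of them.

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:kh}. We first reduce it to a statement about fibered knots, Theorem \ref{thm:fibered}. This reduction is elementary given Kronheimer and Mrowka's results, and is due to Baldwin and Sivek. Our contribution is a new proof of Theorem \ref{thm:fibered}, which is where the difficulty lies. We outline that proof below and compare it with earlier ones.

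\subsection{Trefoils and the reduced theory}

The reduced Khovanov homology $\Khr$ has rank $1$ for the unknot and rank $3$ for the trefoils. Theorem \ref{thm:kh} is a consequence of the result below.

\begin{theorem}
\label{thm:khr}
A nontrivial knot $K\subset S^3$ with $\rank\Khr(K)\leq 3$ is a trefoil.
\end{theorem}

Indeed, a knot with $\Kh(K)\cong\Z^4\oplus\Z/2\Z$ is nontrivial, since the unknot has Khovanov homology $\Z^2$. Universal coefficients give $\dim\Kh(K;\Z/2\Z)=6$. For every knot, $\Kh(K;\Z/2\Z)$ is the sum of two copies of $\Khr(K;\Z/2\Z)$ \cite{shumakovitch}. Hence
\[\rank\Khr(K)\leq\dim\Khr(K;\Z/2\Z)=3,\]
and Theorem \ref{thm:khr} applies.

\subsection{Trefoils and instanton knot homology}

The instanton knot homology $\KHI(Y,K)$ is a complex vector space, whose definition we recall in Section \ref{ssec:khi}. Kronheimer and Mrowka's spectral sequence gives the inequality
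\[\dim\KHI(S^3,K)\leq\rank\Khr(K)\]
\cite[Propositions 1.2 and 1.4]{km-khovanov}. It is therefore enough to prove the following.

\begin{theorem}
\label{thm:khi}
A nontrivial knot $K\subset S^3$ with $\dim\KHI(S^3,K)\leq 3$ is a trefoil.
\end{theorem}

A Seifert surface $\Sigma$ splits $\KHI(Y,K)$ into summands $\KHI(Y,K,[\Sigma],j)$, indexed by the Alexander grading $j\in\Z$. We drop $[\Sigma]$ from the notation when $Y=S^3$. For a knot $K\subset S^3$ of genus $g\geq 1$, Kronheimer and Mrowka proved that:
\begin{enumerate}
\item $\KHI(S^3,K,j)\cong\KHI(S^3,K,-j)$ for all $j$ \cite[Section 2.5]{km-alexander};
\item $\KHI(S^3,K,g)$ is nonzero \cite[Proposition 7.16]{km-excision};
\item if $\KHI(S^3,K,g)\cong\C$ then $K$ is fibered \cite[Proposition 4.1]{km-alexander};
\item $\dim\KHI(S^3,K)$ is at least the sum of the absolute values of the coefficients of the Alexander polynomial of $K$ \cite[Corollary 1.2]{km-alexander}.
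\end{enumerate}
To these we add the theorem below. It is \cite[Theorem 1.7]{bs-trefoil}, except that our argument does not have to exclude $Y\cong\#^{2g}(S^1\times S^2)$.

\begin{theorem}
\label{thm:fibered}
Let $K$ be a fibered knot in a closed, connected, oriented $3$-manifold $Y$, whose fiber $\Sigma$ has genus $g\geq 1$. Then $\KHI(Y,K,[\Sigma],g-1)\neq 0$.
\end{theorem}

Let us deduce Theorem \ref{thm:khi}. Suppose that $K\subset S^3$ has genus $g\geq 1$ and $\dim\KHI(S^3,K)\leq 3$. By (1) and (2), the summands in gradings $\pm g$ are one-dimensional, so $K$ is fibered by (3). Theorem \ref{thm:fibered} and (1) then show that the summands in gradings $\pm(g-1)$ are nonzero. If $g\geq 2$, this makes four distinct nonzero summands, which is too many. Thus $g=1$. The genus one fibered knots in $S^3$ are the trefoils and the figure eight \cite[Chapter 5]{bz}. The last of these has Alexander polynomial $-t+3-t^{-1}$, and is ruled out by (4).

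\subsection{The proof of Theorem \ref{thm:fibered}}

The group $\KHI(Y,K)$ is defined using the closed manifold
\[M=(Y\ssm\nu(K))\cup(T\times S^1),\]
where $T$ is a once-punctured torus. Let $R=\Sigma\cup T$, let $a,b\subset T$ be curves which meet once, and let $m$ be a meridian of $K$. For the bundle over $M$ specified by a $1$-manifold $w$, write $V(M,w)$ for the part of instanton Floer homology belonging to the next-to-top eigenvalue $2g-2$ of the operator $\mu(R)$. The group in Theorem \ref{thm:fibered} is isomorphic to $V(M,m+a)$. We study it by way of the companion group $V(M,m)$.

Surgery on $a$ places each of these two groups in an exact triangle, and the two triangles have the same remaining terms. One of those terms comes from a connected sum with $S^1\times S^2$ and is two-dimensional. If $V(M,m+a)$ vanishes, then a comparison of the triangles shows that
\[\dim V(M,m)=4\quad\text{and}\quad\mu(a)\mu(b)\neq 0\text{ on }V(M,m).\]
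On the other hand, a third use of the triangle shows that all classes $u,v\in H_1(R)$ satisfy
\begin{equation}
\label{eq:relation-intro}
\mu(u)\mu(v)=(u\cdot v)\,\mu(a)\mu(b)
\end{equation}
on $V(M,m)$. When $\mu(a)\mu(b)\neq 0$, this embeds $H_1(R;\C)$ as a proper subspace of $V(M,m)$. Since $R$ has genus at least two, we have a contradiction.

The closest antecedent of this argument is work of Ni \cite{ni}, who used a Heegaard Floer version of \eqref{eq:relation-intro} to bound the next-to-top term of knot Floer homology from below. The idea of exploiting such a relation is his. He passes to knot Floer homology through the full knot complex and the zero-surgery formula for $\mathit{HF}^+$, and the lack of instanton counterparts to these tools is noted in \cite[Section 1.2]{bly}. The comparison of two bundles takes their place here.

Several smaller ideas also have precedents. The relation \eqref{eq:relation-intro} reflects Mu\~noz's description of the Floer homology of $R\times S^1$ in terms of symmetric products of $R$ \cite{munoz-higher}, though we prove it directly. Killing a term in an exact triangle by compressing a surface is a standard device, found for example in \cite{os-symplectic} and \cite[Section 6]{bs-trefoil}. Factoring the identity map through a hypersurface in a product cobordism, as in Lemma \ref{lem:nonzero}, is used in \cite{ni}. A punctured torus is used to simplify the bundles in an exact triangle in \cite[Section 4]{bs-trefoil}.

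\subsection{On other proofs}

The proof of Theorem \ref{thm:fibered} in \cite{bs-trefoil} relies on the naturality of sutured instanton homology, contact invariants defined through partial open books, a bypass exact triangle, an Alexander grading for general closures, and a nonvanishing theorem for an invariant of transverse knots. One can also prove Theorem \ref{thm:khr} in Heegaard Floer homology, by combining Dowlin's spectral sequence from Khovanov homology \cite{dowlin} with the fact that the rank of knot Floer homology detects the trefoils. The latter is due to Hedden and Watson \cite{hw}, and was reproved by Baldwin and Vela-Vick \cite{bvv} via the Heegaard Floer analogue of Theorem \ref{thm:fibered}.

We use none of these results. Like Baldwin and Sivek, we take as given the theorems of Kronheimer and Mrowka quoted above. Beyond them, we need only the standard properties of instanton Floer homology for closed $3$-manifolds which are listed in Section \ref{sec:background}.

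\subsection{Organization}

Section \ref{sec:background} states the facts we use from Floer theory. We prove the relation \eqref{eq:relation-intro} in Section \ref{sec:action}, and Theorem \ref{thm:fibered} in Section \ref{sec:proof}.

\section{Background}
\label{sec:background}

\subsection{Instanton Floer homology}
\label{ssec:instanton}

All manifolds are oriented, and all $3$-manifolds and $4$-dimensional cobordisms are connected. A pair $(Z,w)$, consisting of a closed $3$-manifold and a closed $1$-manifold in it, is \emph{admissible} if $w$ has odd intersection number with some closed surface. We write disjoint unions of $1$-manifolds as sums.

The instanton Floer homology $I_*(Z)_w$ of an admissible pair is a finite-dimensional, $\Z/2\Z$-graded complex vector space. As in \cite[Section 7]{km-excision}, it is defined using a $U(2)$ bundle with first Chern class dual to $w$ and the determinant-one gauge group. It has the following formal properties; see \cite{donaldson,munoz-ring,km-excision,scaduto}, and \cite[Section 2.6]{km-alexander} for the grading.

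\begin{enumerate}
\item[(I1)] Each class $\sigma\in H_d(Z)$ with $d\leq 2$ gives an operator $\mu(\sigma)$ on $I_*(Z)_w$, of the same parity as $d$. These operators are additive in $\sigma$ and commute in the graded sense.

\item[(I2)] A cobordism $(W,\nu)$ from $(Z,w)$ to $(Z',w')$ induces a homogeneous map
\[I_*(W)_\nu:I_*(Z)_w\to I_*(Z')_{w'},\]
well-defined and functorial up to sign. Its parity depends on $W$ but not on the surface $\nu$. If $\sigma\in H_d(Z)$ and $\sigma'\in H_d(Z')$ have the same image in $H_d(W)$, then
\[I_*(W)_\nu\circ\mu(\sigma)=\pm\,\mu(\sigma')\circ I_*(W)_\nu,\]
and the sign is positive when $d$ is even.

\item[(I3)] If $w$ and $w'$ are homologous mod $2$ in $Z$, then there is a grading-preserving isomorphism $I_*(Z)_w\cong I_*(Z)_{w'}$ which commutes with the operators as in (I2). An orientation-preserving diffeomorphism $\phi$ of $Z$ induces an isomorphism $I_*(Z)_w\cong I_*(Z)_{\phi(w)}$ which carries $\mu(\sigma)$ to $\mu(\phi_*\sigma)$.
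\end{enumerate}

\begin{definition}
For a closed surface $R\subset Z$ and an integer $j$, let
\[I_*(Z,R,j)_w\subset I_*(Z)_w\]
be the simultaneous generalized eigenspace of $(\mu(R),\mu(\pt))$ for the eigenvalues $(2j,2)$.
\end{definition}

This is a graded subspace which depends only on the homology class of $R$. It is preserved by every operator $\mu(\sigma)$. By (I2), a cobordism in which $R\subset Z$ is homologous to $R'\subset Z'$ maps $I_*(Z,R,j)_w$ into $I_*(Z',R',j)_{w'}$.

We will need four theorems. The first was derived from Mu\~noz's work \cite{munoz-ring} in \cite[Corollary 7.2]{km-excision}. The case of a sphere holds simply because the bundle then has no projectively flat connections.

\begin{theorem}
\label{thm:bound}
Let $S\subset Z$ be a closed, connected surface with $w\cdot S$ odd. If $S$ is a sphere then $I_*(Z)_w=0$. Otherwise, every eigenvalue of $\mu(S)$ on $I_*(Z)_w$ has absolute value at most $2g(S)-2$.
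\end{theorem}

\begin{theorem}
\label{thm:bundle}
Let $Z$ be the mapping torus of a diffeomorphism $h$ of a closed, connected surface $S$ of genus $g\geq 1$, and let $w$ be the circle swept out by a fixed point of $h$. Then $I_*(Z,S,g-1)_w\cong\C$.
\end{theorem}

For $h=\id$ this is \cite[Proposition 7.8]{km-excision}. The general case follows because excision \cite[Theorem 7.7]{km-excision} identifies the tensor product of the groups for $h$ and $h^{-1}$ with the group for the identity.

Next is Floer's exact triangle \cite{braam-donaldson}, in the form proved in \cite[Sections 2 and 5]{scaduto}.

\begin{theorem}
\label{thm:triangle}
Let $c\subset Z\ssm w$ be a framed knot, and let $Z_0$ and $Z_1$ be the results of $0$- and $1$-surgery on $c$. If the three pairs below are admissible, then there is an exact triangle
\[\cdots\to I_*(Z)_{w+c}\to I_*(Z_0)_w\to I_*(Z_1)_w\to I_*(Z)_{w+c}\to\cdots.\]
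Its maps are induced by the standard $2$-handle cobordisms, equipped with suitable surfaces. In particular, the cobordism from $Z_1$ to $Z$ is the trace of $1$-surgery on $c$, turned around.
\end{theorem}

We will never need to know which surfaces occur here.

The last theorem is a special case of Donaldson's surgery formula \cite[Theorem 7.16]{donaldson}; see \cite[Section 9]{scaduto} or \cite[Section 6]{dlvw} for the version with admissible bundles.

\begin{theorem}
\label{thm:loop}
Let $(Z,w)$ be admissible, and let $\gamma=S^1\times\{\pt\}\subset Z\#(S^1\times S^2)$. Let
\[I_*(Z)_w\xrightarrow{\ J\ }I_*(Z\#(S^1\times S^2))_w\xrightarrow{\ Q\ }I_*(Z)_w\]
be the maps induced by the $1$-handle and $3$-handle cobordisms, each with the cylinder on $w$. Then $Q\circ\mu(\gamma)\circ J$ is a nonzero multiple of the identity.
\end{theorem}

The general formula says that inserting $\mu(\gamma)$ into a cobordism map has the same effect as performing surgery on the loop $\gamma$. Here the composite cobordism is $(Z\times[0,1])\#(S^1\times S^3)$, and the surgery turns it into a product.

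\subsection{Instanton knot homology}
\label{ssec:khi}

Let $K\subset Y$ be a knot with exterior $X$ and Seifert surface $\Sigma\subset X$. Let $T$ be a genus one surface with one boundary component, and let $a,b\subset T$ be simple closed curves which meet transversely in one point, with $a\cdot b=1$. Form the closed manifold
\[M=X\cup(T\times S^1)\]
by gluing $\partial T\times\{1\}$ to $\partial\Sigma$ and $\{\pt\}\times S^1$ to a meridian of $K$. It contains the closed surface
\[R=\Sigma\cup(T\times\{1\})\]
of genus $g(\Sigma)+1$. We regard $a$ and $b$ as knots in $M$ by placing them in two different levels $T\times\{t\}$ with $t\neq 1$, and we frame them by these levels. Thus $a$, $b$, and $R$ are pairwise disjoint.

Kronheimer and Mrowka \cite[Sections 2.4 and 2.5]{km-alexander} define $\KHI(Y,K)$ to be the generalized $2$-eigenspace of $\mu(\pt)$ on $I_*(M)_a$. Its Alexander grading is given by
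\begin{equation}
\label{eq:khi}
\KHI(Y,K,[\Sigma],j)=I_*(M,R,j)_a.
\end{equation}

\section{The action of first homology}
\label{sec:action}

In this section we prove the relation \eqref{eq:relation-intro}. Fix an integer $g\geq 1$. Given an admissible pair $(Z,w)$ and a closed surface $R\subset Z$, we abbreviate
\[V(Z,w):=I_*(Z,R,g-1)_w.\]
We use the same notation for manifolds obtained from $Z$ by surgery away from $R$.

Suppose that $w\cdot R$ is odd, and let $c\subset Z$ be a framed knot disjoint from $R$ and $w$. All three pairs in Theorem \ref{thm:triangle} are then admissible, and the maps commute with $\mu(R)$ and $\mu(\pt)$. We therefore have an exact triangle
\begin{equation}
\label{eq:first}
\cdots\to V(Z,w+c)\to V(Z_0,w)\xrightarrow{\ f\ }V(Z_1,w)\to V(Z,w+c)\to\cdots.
\end{equation}
Now replace $w$ with $w+c^*$, where $c^*$ is the framed pushoff of $c$. The sum $c+c^*$ is null-homologous mod $2$ in $Z$, and $c^*$ bounds a disk in $Z_0$. Using (I3), we obtain a second exact triangle
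\begin{equation}
\label{eq:second}
\cdots\to V(Z,w)\xrightarrow{\ p\ }V(Z_0,w)\xrightarrow{\ f'\ }V(Z_1,w+c^*)\xrightarrow{\ i\ }V(Z,w)\to\cdots.
\end{equation}
The two triangles come from the same $4$-manifolds, so $f$ and $f'$ have the same parity. If $\gamma$ is a curve disjoint from $c$, then all of these maps commute with $\mu(\gamma)$ up to sign.

\begin{lemma}
\label{lem:kernel}
The operator $\mu(c)$ on $V(Z,w)$ vanishes on the kernel of $p$.
\end{lemma}

\begin{proof}
The knot $c$ bounds a disk in the cobordism from $Z_1$ to $Z$, so $\mu(c)\circ i=0$ by (I2). The image of $i$ is the kernel of $p$.
\end{proof}

\begin{proposition}
\label{prop:relation}
Suppose that $R\subset Z$ is connected of genus $g+1$, with $w\cdot R$ odd. Let $a,b\in H_1(R)$ satisfy $a\cdot b=1$. Then
\[\mu(u)\mu(v)=(u\cdot v)\,\mu(a)\mu(b)\]
on $V(Z,w)$, for all $u,v\in H_1(R;\C)$.
\end{proposition}

\begin{proof}
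We first claim that $\mu(c)\mu(c')=0$ whenever $c,c'\subset R$ are disjoint simple closed curves whose union does not separate $R$.

Push both curves into a parallel copy of $R$, and frame them by that surface. Let $Z_0$ be the result of $0$-surgery on $c$, and let $Z_{00}$ be the result of $0$-surgery on both curves. In $Z_{00}$ we can compress $R$ along both curves, so it is homologous to a connected surface of genus $g-1$. Theorem \ref{thm:bound} then says that $2g-2$ is not an eigenvalue of $\mu(R)$, so that
\[V(Z_{00},w)=0.\]
Lemma \ref{lem:kernel}, applied to $c'\subset Z_0$, now shows that $\mu(c')$ is zero on $V(Z_0,w)$. Thus every $x\in V(Z,w)$ satisfies
\[p(\mu(c')x)=\pm\,\mu(c')p(x)=0.\]
The same lemma, applied to $c\subset Z$, gives $\mu(c)\mu(c')x=0$. This proves the claim.

Every symplectic basis of $H_1(R)$ is the image of the standard one under a diffeomorphism of $R$. Any two distinct members $u,v$ of such a basis with $u\cdot v=0$ are therefore represented by curves as in the claim, and satisfy $\mu(u)\mu(v)=0$.

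Extend $a_0=a$ and $b_0=b$ to a symplectic basis $a_0,b_0,\dots,a_g,b_g$. For each $k\geq 1$, replacing $a_0$ with $a_0+a_k$ and $b_k$ with $b_k-b_0$ gives another symplectic basis. Hence
\[0=\mu(a_0+a_k)\mu(b_k-b_0)=\mu(a_k)\mu(b_k)-\mu(a_0)\mu(b_0).\]
Since the operators anticommute, this verifies the formula for every pair of basis elements, and it follows in general by bilinearity.
\end{proof}

\begin{corollary}
\label{cor:dimension}
In the setting of Proposition \ref{prop:relation}, if $\mu(a)\mu(b)$ is nonzero on $V(Z,w)$, then $\dim V(Z,w)\geq 2g+3$.
\end{corollary}

\begin{proof}
Choose a homogeneous $x$ with $\mu(a)\mu(b)x\neq 0$. For each nonzero $v\in H_1(R;\C)$ there is some $u$ with $u\cdot v\neq 0$, and then $\mu(u)\mu(v)x\neq 0$. So the linear map $v\mapsto\mu(v)x$ is injective. Its image has dimension $2g+2$, and lies in the grading opposite to that of $x$.
\end{proof}

\section{Proof of Theorem \ref{thm:fibered}}
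\label{sec:proof}

Let $K\subset Y$ be a fibered knot with fiber $\Sigma$ of genus $g\geq 1$. We keep the notation $X,T,M,R,a,b$ of Section \ref{ssec:khi}, and define the groups $V$ using this surface $R$. Let $m$ be a meridian of $K$ in the interior of $X$, so that $m\cdot R$ is odd.

Let
\[Y_0=X\cup(D^2\times S^1)\]
be the result of $0$-surgery on $K$, and let $\widehat\Sigma\subset Y_0$ be the capped-off fiber. Then $Y_0$ is a mapping torus with fiber $\widehat\Sigma$, and $m$ is isotopic to the section $\{0\}\times S^1$. By Theorem \ref{thm:bundle},
\begin{equation}
\label{eq:line}
L:=I_*(Y_0,\widehat\Sigma,g-1)_m\cong\C.
\end{equation}
This is our only use of the hypothesis that $K$ is fibered.

We prepare for the proof with three lemmas. The first lets us compute the knot homology with a bundle which is nontrivial on $R$.

\begin{lemma}
\label{lem:twist}
$\KHI(Y,K,[\Sigma],g-1)\cong V(M,m+a)$.
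\end{lemma}

\begin{proof}
Let $\rho:T\to S^1$ equal $1$ outside an annular neighborhood of $b$, and wind once around $S^1$ across this annulus. The diffeomorphism $(x,t)\mapsto(x,\rho(x)t)$ of $T\times S^1$ extends by the identity to a diffeomorphism $\phi$ of $M$. For the appropriate direction of winding, we have
\[\phi_*[a]=[a]+[m]\quad\text{and}\quad\phi_*[R]=[R]\pm[b\times S^1].\]
By \eqref{eq:khi} and (I3), it follows that
\[\KHI(Y,K,[\Sigma],g-1)\cong I_*(M,\phi(R),g-1)_{m+a}.\]
The torus $b\times S^1$ meets $m+a$ once, so $\mu(b\times S^1)$ is nilpotent on $I_*(M)_{m+a}$ by Theorem \ref{thm:bound}. It also commutes with $\mu(R)$. Therefore $\mu(\phi(R))$ and $\mu(R)$ have the same generalized eigenspaces.
\end{proof}

\begin{lemma}
\label{lem:nonzero}
$V(M,m)\neq 0$.
\end{lemma}

\begin{proof}
Embed $T$ in $D^2\times[-1,1]$ as the disk $D^2\times\{0\}$ with a small tube added. This realizes
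\[M=(X\times\{0\})\cup(T\times S^1)\]
as a hypersurface in $Y_0\times[-1,1]$ which separates the two ends. It cuts the product into a cobordism from $(Y_0,m)$ to $(M,m)$ and a cobordism back, each containing half of the cylinder $m\times[-1,1]$. Moreover, $R$ cuts $\widehat\Sigma\times[-1,1]$ in two, so $R$ is homologous to $\widehat\Sigma$ in both cobordisms. By (I2), the identity map of $L$ factors through $V(M,m)$, and $L$ is nonzero by \eqref{eq:line}.
\end{proof}

Let $M_0$ and $M_1$ be the results of $0$- and $1$-surgery on the framed knot $a\subset M$.

\begin{lemma}
\label{lem:two}
The space $V(M_0,m)$ has a basis $\{\theta,\mu(b)\theta\}$, with $\theta$ homogeneous.
\end{lemma}

\begin{proof}
We first identify $M_0$. The surgery can be performed by cutting $T\times S^1$ open along the level containing $a$, attaching $3$-dimensional $2$-handles to the resulting $T\times[0,1]$ along $a\times\{0\}$ and $a\times\{1\}$, and gluing the two ends, which are now disks, back together. Before this last step we have the manifold described by the genus one Heegaard diagram whose two curves are both $a$. That manifold is
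\[(D^2\times[0,1])\#(S^1\times S^2),\]
and the dual curve $b$ is $S^1\times\{\pt\}$. The surgery thus replaces $T\times S^1$ with $(D^2\times S^1)\#(S^1\times S^2)$, so that
\[M_0\cong Y_0\#(S^1\times S^2).\]
The surfaces $R$ and $\widehat\Sigma$ agree in $X$, so their classes differ by a multiple of $[\{\pt\}\times S^2]$. This multiple is zero because both surfaces are disjoint from $b$.

The map $J$ of Theorem \ref{thm:loop} therefore sends $L$ into $V(M_0,m)$. Let $\theta$ be the image of a generator of $L$. Then $Q(\mu(b)\theta)\neq 0$, so $\theta$ and $\mu(b)\theta$ are nonzero homogeneous elements of opposite parity. Finally, the triangle \eqref{eq:first} for a small unknot in $Y_0$, with the surface $\widehat\Sigma$, gives an exact sequence
\[L\to V(M_0,m)\to L.\]
Hence $V(M_0,m)$ has dimension at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibered}]
Suppose that $\KHI(Y,K,[\Sigma],g-1)=0$, and write
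\[A=V(M,m),\qquad B=V(M_0,m),\qquad C=V(M_1,m).\]
We apply the triangles \eqref{eq:first} and \eqref{eq:second} with $c=a$ and $w=m$. Lemma \ref{lem:twist} says that $V(M,m+a)=0$, so the map $f:B\to C$ in the first triangle is an isomorphism.

The torus $b\times S^1$ meets $a$ once, so a meridian of $a$ is null-homologous in $M\ssm a$. The sum of this meridian and the pushoff $a^*$ is null-homologous in $M_1$, and therefore so is $a^*$. By (I3), the second triangle thus takes the form
\[\cdots\to A\xrightarrow{\ p\ }B\xrightarrow{\ f'\ }C\xrightarrow{\ i\ }A\to\cdots.\]

We claim that $f'=0$. The maps $f$ and $f'$ have the same parity and commute with $\mu(b)$ up to sign. In the basis of Lemma \ref{lem:two}, the endomorphism $f^{-1}f'$ of $B$ is therefore given by
\[\theta\mapsto\lambda\theta,\qquad\mu(b)\theta\mapsto\pm\lambda\,\mu(b)\theta\]
for some $\lambda\in\C$. If $\lambda$ were nonzero then $f'$ would be an isomorphism and $A$ would vanish, contrary to Lemma \ref{lem:nonzero}. This proves the claim. We now have a short exact sequence
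\[0\to C\xrightarrow{\ i\ }A\xrightarrow{\ p\ }B\to 0,\]
and in particular
\begin{equation}
\label{eq:four}
\dim A=4.
\end{equation}

We next show that $\mu(a)\mu(b)$ is nonzero on $A$. The operator $\mu(b)$ is nonzero on $B$, and hence also on $C=f(B)$. It commutes with $i$ and $p$ up to sign, so its rank on $A$ is at least $2$. There is a diffeomorphism of $T$ which fixes $\partial T$ pointwise and carries $b$ to $a$, and it induces a diffeomorphism of $M$ preserving $R$ and $m$. Thus $\mu(a)$ also has rank at least $2$ on $A$, and its kernel has dimension at most $2$. By Lemma \ref{lem:kernel}, this kernel contains the two-dimensional space $\ker p$. We conclude that
\[\ker\mu(a)=\ker p.\]
Choose $x\in A$ with $p(x)=\theta$. Then $p(\mu(b)x)=\pm\,\mu(b)\theta$ is nonzero, so $\mu(a)\mu(b)x\neq 0$.

Corollary \ref{cor:dimension} now gives $\dim A\geq 2g+3\geq 5$, which contradicts \eqref{eq:four}.
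\end{proof}

As explained in Section \ref{sec:intro}, this proves Theorems \ref{thm:khi}, \ref{thm:khr}, and \ref{thm:kh} as well.

\begin{thebibliography}{DLVW22}

\bibitem[BD95]{braam-donaldson}
P.~J. Braam and S.~K. Donaldson.
\newblock Floer's work on instanton homology, knots and surgery.
\newblock In {\em The Floer memorial volume}, volume 133 of {\em Progr. Math.}, pages 195--256. Birkh\"auser, Basel, 1995.

\bibitem[BLY25]{bly}
Deeparaj Bhat, Zhenkun Li, and Fan Ye.
\newblock Instanton $2$-torsion and fibered knots.
\newblock Preprint, arXiv:2512.24206.

\bibitem[BS22]{bs-trefoil}
John~A. Baldwin and Steven Sivek.
\newblock Khovanov homology detects the trefoils.
\newblock {\em Duke Math. J.}, 171(4):885--956, 2022.

\bibitem[BVV18]{bvv}
John~A. Baldwin and David~Shea Vela-Vick.
\newblock A note on the knot Floer homology of fibered knots.
\newblock {\em Algebr. Geom. Topol.}, 18(6):3669--3690, 2018.

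\bibitem[BZ03]{bz}
Gerhard Burde and Heiner Zieschang.
\newblock {\em Knots}.
\newblock Walter de Gruyter, Berlin, second edition, 2003.

\bibitem[DLVW22]{dlvw}
Aliakbar Daemi, Tye Lidman, David~Shea Vela-Vick, and C.-M.~Michael Wong.
\newblock Ribbon homology cobordisms.
\newblock {\em Adv. Math.}, 408:108580, 2022.

\bibitem[Don02]{donaldson}
S.~K. Donaldson.
\newblock {\em Floer homology groups in Yang-Mills theory}, volume 147 of {\em Cambridge Tracts in Mathematics}.
\newblock Cambridge University Press, Cambridge, 2002.

\bibitem[Dow24]{dowlin}
Nathan Dowlin.
\newblock A spectral sequence from Khovanov homology to knot Floer homology.
\newblock {\em J. Amer. Math. Soc.}, 37(4):951--1010, 2024.

\bibitem[HW18]{hw}
Matthew Hedden and Liam Watson.
\newblock On the geography and botany of knot Floer homology.
\newblock {\em Selecta Math. (N.S.)}, 24(2):997--1037, 2018.

\bibitem[Kho00]{khovanov}
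Mikhail Khovanov.
\newblock A categorification of the Jones polynomial.
\newblock {\em Duke Math. J.}, 101(3):359--426, 2000.

\bibitem[KM10a]{km-alexander}
P.~B. Kronheimer and T.~S. Mrowka.
\newblock Instanton Floer homology and the Alexander polynomial.
\newblock {\em Algebr. Geom. Topol.}, 10(3):1715--1738, 2010.

\bibitem[KM10b]{km-excision}
P.~B. Kronheimer and T.~S. Mrowka.
\newblock Knots, sutures, and excision.
\newblock {\em J. Differential Geom.}, 84(2):301--364, 2010.

\bibitem[KM11]{km-khovanov}
P.~B. Kronheimer and T.~S. Mrowka.
\newblock Khovanov homology is an unknot-detector.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 113:97--208, 2011.

\bibitem[Mu\~n99]{munoz-ring}
Vicente Mu\~noz.
\newblock Ring structure of the Floer cohomology of $\Sigma\times S^1$.
\newblock {\em Topology}, 38(3):517--528, 1999.

\bibitem[Mu\~n01]{munoz-higher}
Vicente Mu\~noz.
\newblock Higher type adjunction inequalities for Donaldson invariants.
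\newblock {\em Trans. Amer. Math. Soc.}, 353(7):2635--2654, 2001.

\bibitem[Ni22]{ni}
Yi~Ni.
\newblock The next-to-top term in knot Floer homology.
\newblock {\em Quantum Topol.}, 13(3):579--591, 2022.

\bibitem[OS04]{os-symplectic}
Peter Ozsv\'ath and Zolt\'an Szab\'o.
\newblock Holomorphic triangle invariants and the topology of symplectic four-manifolds.
\newblock {\em Duke Math. J.}, 121(1):1--34, 2004.

\bibitem[Sca15]{scaduto}
Christopher~W. Scaduto.
\newblock Instantons and odd Khovanov homology.
\newblock {\em J. Topol.}, 8(3):744--810, 2015.

\bibitem[Shu14]{shumakovitch}
Alexander~N. Shumakovitch.
\newblock Torsion of Khovanov homology.
\newblock {\em Fund. Math.}, 225:343--364, 2014.

\end{thebibliography}

\end{document}
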